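\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\MDS}{\mathrm{MDS}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\MDSDR}{\textsc{MDS-DR}\xspace}
\newcommand{\MMDR}{\textsc{MM-DR}\xspace}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1:}\hskip 8pt}

\title{\textbf{Optimized Degree Realization without Flows:\\
A Short Proof for Minimum Dominating Set}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs that share a degree sequence may have minimum dominating sets of
different sizes. Bar-Noy, Kalinichev, Peleg and Rawitz proved that a realization
with the smallest possible dominating set can be found in $O(n^3)$ time, and they
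described the optimal size by inequalities of Erd\H{o}s--Gallai type. Their proof
combines a prefix lemma, a flow network, a rounding procedure for half-integral
realizations, and a classification of minimum cuts.

We prove both results from three short lemmas: an edge count, an application of
the Erd\H{o}s--Gallai theorem to one auxiliary sequence, and an exchange along an
alternating trail. The prefix lemma is not assumed, and follows from the proof.
The resulting algorithm takes $O(nm)$ time, where $m<n^2$ is the number of edges.
For completeness, we also derive the companion theorem on maximum matchings from a
classical exchange argument.
\end{abstract}

\section{Introduction}

Let $d=(d_1,\ldots,d_n)$ be a non-increasing sequence of positive integers, let
$m=\frac12\sum_i d_i$, and write $[i,j]=\{i,\ldots,j\}$. A \emph{realization} of
$d$ is a simple graph on $[1,n]$ in which each vertex $i$ has degree $d_i$, and $d$
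is \emph{graphic} if it has one. Erd\H{o}s and Gallai~\cite{EG60} determined which
sequences are graphic, and Havel~\cite{Havel55} and Hakimi~\cite{Hakimi62} showed
how to realize them.

In an \emph{optimized realization} problem one wants the best realization under
some measure. Our measure is the size of a smallest \emph{dominating set}, that is,
a set containing a neighbor of every vertex outside it. For example, the sequence
of eight $2$'s is realized by an $8$-cycle, which is dominated by three vertices,
and by two $4$-cycles, which need four. Let $\MDS(d)$ be the least size of a
dominating set in any realization of $d$, and let $\MM(d)$ be the greatest size of
a matching in any realization. The problems of constructing realizations that
attain these values are called \MDSDR and \MMDR.

Gentner, Henning and Rautenbach~\cite{GHR18} solved \MDSDR for bounded degrees.
They also proved the \emph{prefix lemma}: some realization is dominated by its first
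$\MDS(d)$ vertices. The general problem was solved by Bar-Noy, Kalinichev, Peleg and
Rawitz~\cite{BKPR25}. Starting from the prefix lemma, they compute a bipartite
realization of $(d,d)$ by maximum flow and fold it into a half-integral realization
of $d$. They round it by a version of the method of Fulkerson, Hoffman and
McAndrew~\cite{FHM65}, with extra rules and special cycles that protect domination.
A separate analysis of three families of cuts then gives a characterization of
$\MDS(d)$ by inequalities.

\paragraph{Our results.}
We give one short argument that proves both the algorithmic theorem and the
characterization \cite[Theorems 2.10, 3.1 and 3.15]{BKPR25}. The idea is to let the
dominating vertices fall short of their degrees at first. For a candidate size
$\gamma$, the argument has three parts.
\begin{enumerate}
\item If any $\gamma$ vertices dominate any realization, then counting edges gives
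a system of inequalities (Lemma~\ref{lem:count}).
\item These inequalities make an auxiliary sequence graphic. From its realization
we greedily build a graph $H$ that is dominated by $[1,\gamma]$ and has the correct
degrees, except that those in $[1,\gamma]$ may be too small
(Lemma~\ref{lem:partial}).
\item A realization of $d$ that shares as many edges as possible with $H$ is also
dominated by $[1,\gamma]$ (Lemma~\ref{lem:complete}).
\end{enumerate}
The only outside results used are the Erd\H{o}s--Gallai theorem and the
Havel--Hakimi algorithm. The running time is $O(nm)$, which is within the $O(n^3)$
bound of~\cite{BKPR25}. That paper also solves \MMDR in $O(n^3)$ time.
Section~\ref{sec:MM} proves this result too, by known methods for which we claim no
novelty.

\paragraph{Related work.}
The flow approach of~\cite{BKPR25} has since been adapted to domination in
bipartite realizations~\cite{BKPR26b}, and its application to matchings is developed
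further in~\cite{BKPR26a}. Domination in forest realizations is treated
in~\cite{GHR18,BKoPR26}. The value $\MM(d)$ was characterized by Erd\H{o}s, Kharel,
Mezei and Toroczkai~\cite{EKMT}.

Several of our tools are borrowed. Treating the edges among the dominated vertices
separately from their edges to the dominating set is already done in~\cite{GHR18}.
Adding dummy vertices to absorb missing degree is a standard device of factor
theory. Observation~\ref{obs:short} is a small variant of the known fact that only
the indices $k$ with $d_k\ge k$ matter in the Erd\H{o}s--Gallai theorem
(see~\cite{ZZ92}). Choosing two graphs with prescribed degrees to be as close as
possible goes back at least to Lov\'asz~\cite{Lovasz74}. The edge replacement in
Case~3 of Lemma~\ref{lem:complete} is used by Tripathi, Venugopalan and
West~\cite{TVW10} in their proof of the Erd\H{o}s--Gallai theorem.

\section{Realization with Minimum Dominating Set}
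\label{sec:MDS}

This section proves the three lemmas, one in each subsection, and then combines
them. For a non-increasing sequence $x=(x_1,\ldots,x_\ell)$ of non-negative
integers and $k\in[0,\ell]$, let
\[
\Delta_k(x)~=~\sum_{i\le k}x_i-k(k-1)-\sum_{i>k}\min\{k,x_i\}.
\]
Thus $\Delta_0(x)=0$, and for $k\ge1$,
\begin{equation}\label{eq:diff}
\Delta_k(x)-\Delta_{k-1}(x)~=~x_k+\min\{k-1,x_k\}-2(k-1)-|\{i>k\mid x_i\ge k\}|.
\end{equation}

\begin{theorem}[\cite{EG60,Havel55,Hakimi62}]\label{thm:EG}
The sequence $x$ is graphic if and only if its sum is even and $\Delta_k(x)\le0$
for every $k\in[0,\ell]$. In that case a realization can be constructed in
$O(\ell^2)$ time.
\end{theorem}

Throughout the section, $d$ is graphic and $\gamma\in[1,n]$. Define
\[
D=[1,\gamma],\quad S=[\gamma+1,n],\quad
a=(d_{\gamma+1}-1,\ldots,d_n-1),\quad
\sigma=\sum_{j\in D}d_j-(n-\gamma).
\]
Once every vertex of $S$ has spent one edge on being dominated by $D$, the sequence
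$a$ lists the degrees left in $S$, and $\sigma$ is the total degree left in $D$.
Each vertex of $S$ can have at most $\gamma-1$ further neighbors in $D$. This
suggests the condition
\begin{equation}\label{eq:cond}
\Delta_k(a)~\le~\min\{\sigma,\,(\gamma-1)k\}
\qquad\text{for every }k\in[0,n-\gamma].
\end{equation}
Its case $k=0$ says that $\sigma\ge0$.

\subsection{A Necessary Condition}

\begin{lemma}\label{lem:count}
If a realization of $d$ has a dominating set $D'$ of size $\gamma$,
then~\eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
Fix $k$, and let $K=[\gamma+1,\gamma+k]$, $R=[\gamma+k+1,n]$, and
$\mu_j=\min\{k,d_j-1\}$ for $j\in[1,n]$. Then
\[
\Delta_k(a)~=~\sum_{i\in K}d_i-k^2-\sum_{j\in R}\mu_j .
\]
Delete from $[1,\gamma+k]$ the members of $D'$. For each vertex of $D'\cap R$,
choose one neighbor and delete it too, if it is present. At most $\gamma$ vertices
are deleted, so we can choose a set $K'$ of $k$ remaining vertices. Then $K'$ is
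disjoint from $D'$, and every vertex of $R$ has a neighbor outside $K'$. Since $K$
consists of the last $k$ elements of $[1,\gamma+k]$,
\begin{equation}\label{eq:compare}
\sum_{i\in K}d_i\le\sum_{i\in K'}d_i
\qquad\text{and}\qquad
\sum_{i\in K}\mu_i\le\sum_{i\in K'}\mu_i .
\end{equation}

We bound the degree sum of $K'$ in two ways. A vertex $j$ with a neighbor outside
$K'$ has at most $\mu_j$ neighbors in $K'$. This applies to every $j\in R$, and
only $\gamma$ vertices lie outside $K'\cup R$. Hence
\[
\sum_{i\in K'}d_i~\le~k(k-1)+\gamma k+\sum_{j\in R}\mu_j ,
\]
and~\eqref{eq:compare} gives $\Delta_k(a)\le(\gamma-1)k$.

Next let $R'=[1,n]\setminus(D'\cup K')$. Each of the $n-\gamma-k$ vertices
$j\in R'$ has an edge to $D'$. So it has at most $\mu_j$ neighbors in $K'$, and it
uses up at least one unit of the degree sum of $D'$. Hence
\[
\sum_{i\in K'}d_i~\le~k(k-1)-(n-\gamma-k)+\sum_{j\in D'}d_j+\sum_{j\in R'}\mu_j .
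\]
By~\eqref{eq:compare}, and since $d_j-\mu_j=\max\{d_j-k,1\}$ is non-increasing
in $j$,
\[
\sum_{j\in D'}d_j+\sum_{j\in R'}\mu_j
=\sum_{j\in D'}(d_j-\mu_j)+\sum_{j\notin K'}\mu_j
\le\sum_{j\in D}(d_j-\mu_j)+\sum_{j\notin K}\mu_j
=\sum_{j\in D}d_j+\sum_{j\in R}\mu_j .
\]
Therefore $\sum_{i\in K}d_i\le k^2+\sigma+\sum_{j\in R}\mu_j$, that is,
$\Delta_k(a)\le\sigma$.
\end{proof}

\subsection{Constructing a Partial Realization}

Call a simple graph $H$ on $[1,n]$ a \emph{partial realization} if
\begin{itemize}
\item[(P1)] $\deg_H(i)=d_i$ for $i\in S$, and $\deg_H(j)\le d_j$ for $j\in D$;
\item[(P2)] $D$ is a dominating set of $H$.
\end{itemize}
To build one, we use Theorem~\ref{thm:EG} in the following form.

\begin{observation}\label{obs:short}
Let $x$ have an even sum, and let $h$ be a positive integer. If $\Delta_k(x)\le0$
for all $k<h$, and $x_k\le h$ for all $k\ge h$, then $x$ is graphic.
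\end{observation}

\begin{proof}
Let $k\ge h$, and assume inductively that $\Delta_{k-1}(x)\le0$. As $x_k\le k$,
Eq.~\eqref{eq:diff} gives $\Delta_k(x)\le1$. As $x_i\le k$ for all $i>k$, the
number $\Delta_k(x)=\sum_{i\le k}x_i-k(k-1)-\sum_{i>k}x_i$ is even. So
$\Delta_k(x)\le0$.
\end{proof}

\begin{lemma}\label{lem:partial}
If~\eqref{eq:cond} holds, then a partial realization exists.
\end{lemma}

\begin{proof}
The construction has three steps.

\step{Step 1} Extend $a$ to a graphic sequence.

Let $h$ be the least positive integer such that $a_k\le h$ for all
$k\in[h,n-\gamma]$. By minimality, $a_k\ge h$ for all $k\in[1,h-1]$. Let $\tau$ be
the largest integer with $\tau\le\min\{\sigma,(\gamma-1)h\}$ and
$\tau\equiv\sigma\pmod2$. Then
\begin{equation}\label{eq:tau}
\tau~\ge~\min\{\sigma,(\gamma-1)(h-1)\}~\ge~0 .
\end{equation}
Indeed, if $\sigma\le(\gamma-1)h$ then $\tau=\sigma$. This covers $\gamma=1$, where
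$\sigma=d_1-(n-1)\le0$. Otherwise $\gamma\ge2$ and
$\tau\ge(\gamma-1)h-1\ge(\gamma-1)(h-1)$.

Split $\tau$ into $\gamma-1$ non-negative integers $c_1,\ldots,c_{\gamma-1}$ that
differ by at most one. Each is at most $h$. For any integer $k$ they are all at
most $k$ or all at least $k$, so $\sum_j\min\{k,c_j\}=\min\{\tau,(\gamma-1)k\}$.

Let $x$ consist of the entries of $a$ and $c$ in non-increasing order. Its sum has
the parity of $\sum_i a_i+\sigma=2m-2(n-\gamma)$, so it is even. It begins with
$a_1,\ldots,a_{h-1}$, and its other entries are at most $h$. For $k<h$,
Inequalities~\eqref{eq:tau} and~\eqref{eq:cond} give
\[
\Delta_k(x)~=~\Delta_k(a)-\min\{\tau,(\gamma-1)k\}
~\le~\Delta_k(a)-\min\{\sigma,(\gamma-1)k\}~\le~0 .
\]
By Observation~\ref{obs:short}, $x$ is graphic.

\step{Step 2} Choose the edges inside $S$.

Realize $x$, using the vertices of $S$ for the entries of $a$ and $\gamma-1$ dummy
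vertices for those of $c$. Delete the dummy vertices, and call the remaining graph
$F$. The \emph{demand} $b_i=d_i-\deg_F(i)$ of $i\in S$ is one more than the number
of neighbors it lost. Hence
\begin{equation}\label{eq:demand}
1\le b_i\le\gamma\ \text{ for all } i\in S,
\qquad\text{and}\qquad
\sum_{i\in S}b_i\le(n-\gamma)+\tau\le\sum_{j\in D}d_j .
\end{equation}
While two non-adjacent vertices both have demand at least $2$, join them in $F$.
This lowers their demands by one and preserves~\eqref{eq:demand}. At the end,
$Q=\{i\in S\mid b_i\ge2\}$ is a clique. Thus $|Q|\le d_\gamma$, since any $i\in Q$
satisfies $|Q|\le\deg_F(i)+1\le d_i\le d_\gamma$.

\step{Step 3} Connect $S$ to $D$.

Add the vertices of $D$, and join every $i\in Q$ to $1,\ldots,b_i$. Each $j\in D$
now has degree at most $|Q|\le d_j$. The other vertices of $S$ have demand $1$.
Join them, one at a time, to any $j\in D$ whose degree is still below $d_j$. Such a
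vertex exists by the bound on the total demand in~\eqref{eq:demand}. Every $i\in S$
has received exactly $b_i\ge1$ neighbors in $D$, so (P1) and (P2) hold.
\end{proof}

\subsection{From a Partial Realization to a Realization}

\begin{lemma}\label{lem:complete}
Let $H$ be a partial realization, and let $G$ be a realization of $d$ that is not
dominated by $D$. Then some realization of $d$ shares more edges with $H$ than $G$
does.
\end{lemma}

\begin{proof}
Color the edges of $E(G)\setminus E(H)$ red and those of $E(H)\setminus E(G)$ blue.
By (P1), every vertex has at least as many red edges as blue ones, with equality in
$S$. Let $s\in S$ have no neighbor in $D$ in the graph $G$. By (P2) there is a blue
edge $sz$ with $z\in D$, so $s$ also has a red edge.

Walk from $s$ along edges that are alternately red and blue, starting with red and
never repeating an edge. Stop as soon as the walk returns to $s$ or reaches a
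vertex of $D$ by a red edge. The walk cannot get stuck earlier. Indeed, each
previous visit to the current vertex used one edge of each color there. So an unused
red edge is available after arriving by a blue edge, and an unused blue edge is
available after arriving in $S$ by a red edge. The first edge ends in
$S\setminus\{s\}$, so the walk has $\beta\ge1$ blue edges.

Remove the red edges of the walk from $G$ and insert the blue ones. This gains
$\beta$ edges of $H$ and changes degrees only at the ends of the walk. We restore
those degrees according to how the walk ends.

\step{Case 1} It ends at $s$ with a blue edge. Then no degree has changed.

\step{Case 2} It ends at $y\in D$ with a red edge. Then $s$ and $y$ are each one
edge short. They are not adjacent, since $s$ has gained no neighbor. Insert $sy$.

\step{Case 3} It ends at $s$ with a red edge. Then $s$ is two edges short and still
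has no neighbor in $D$. Since $\deg(z)=d_z\ge d_s>\deg(s)$, some neighbor $u$ of
$z$ is not a neighbor of $s$, and $u\ne s$ because $z\in D$. Replace $zu$ by $sz$
and $su$. We may lose one edge of $H$, namely $zu$, but we gain the edge $sz$
of $H$.

\medskip
In each case we obtain a realization of $d$, and the number of edges shared with
$H$ has grown by at least $\beta$.
\end{proof}

The three lemmas combine as follows.

\begin{theorem}\label{thm:main}
For a graphic sequence $d$ of positive integers and $\gamma\in[1,n]$, the following
are equivalent.
\begin{itemize}
\item[(a)] Some realization of $d$ has a dominating set of size $\gamma$.
\item[(b)] Condition~\eqref{eq:cond} holds.
\item[(c)] Some realization of $d$ is dominated by $[1,\gamma]$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:count} shows that (a) implies (b). Given (b), take a partial
realization $H$ from Lemma~\ref{lem:partial}, and a realization of $d$ that shares
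the most edges with $H$. By Lemma~\ref{lem:complete} it is dominated by $D$, which
gives (c). Finally, (c) is a special case of (a).
\end{proof}

The implication from (a) to (c) is the prefix lemma of~\cite{GHR18}.

\section{An Erd\H{o}s--Gallai Type Characterization}

It remains to write Condition~\eqref{eq:cond} in the form given in~\cite{BKPR25},
and to bound the running time of the construction.

\subsection{The characterization}

\begin{theorem}\label{thm:char}
Let $d$ be a non-increasing sequence of positive integers with an even sum, and let
$\gamma\in[1,n]$. Some realization of $d$ has a dominating set of size $\gamma$
exactly when the following inequalities hold.\footnote{The even sum is implicit in
\cite[Theorem 3.1]{BKPR25}. It is needed, as $d=(1,1,1)$ with $\gamma=2$ shows.
That theorem lists~\eqref{eq:sys3} for all $k\in[0,d_1]$. Reading $d_i=0$ for
$i>n$, the inequalities with $k>n-\gamma$ follow from the one with $k=n-\gamma$,
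since the left side stays the same and the right side does not decrease.}
\begin{align}
\sum_{i=\gamma+1}^{\gamma+k}(d_i-1)
&\le k(k-1)-(n-\gamma)+\sum_{i=1}^{\gamma}d_i
 +\sum_{i=\gamma+k+1}^{n}\min\{k,d_i-1\},\label{eq:sys1}\\
\sum_{i=1}^{k}d_i
&\le k(k-1)+\sum_{i=k+1}^{n}\min\{k,d_i\},\label{eq:sys2}\\
\sum_{i=\gamma+1}^{\gamma+k}d_i
&\le k(k-1)+\sum_{i=1}^{\gamma}\min\{k,d_i\}
 +\sum_{i=\gamma+k+1}^{n}\min\{k,d_i-1\}.\label{eq:sys3}
\end{align}
Here $k$ ranges over $[0,n-\gamma]$ in~\eqref{eq:sys1}, over $[0,n]$
in~\eqref{eq:sys2}, and over $[0,\min\{d_1,n-\gamma\}]$ in~\eqref{eq:sys3}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:EG}, System~\eqref{eq:sys2} says that $d$ is graphic.
Inequality~\eqref{eq:sys1} says that $\Delta_k(a)\le\sigma$, and
Inequality~\eqref{eq:sys3} says that
$\Delta_k(a)\le\sum_{j\in D}\min\{k,d_j\}-k$. For $k\le d_\gamma$, the last bound
equals $(\gamma-1)k$. For $k>d_\gamma$, all entries of $a$ are at most $k-1$, so
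$\Delta_k(a)\le0$. Then $\Delta_k(a)\le(\gamma-1)k$ holds automatically, and so
does~\eqref{eq:sys3} when $k\le d_1$. Hence~\eqref{eq:sys1} and~\eqref{eq:sys3}
together are equivalent to~\eqref{eq:cond}, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Complexity analysis}

The algorithm stores graphs as adjacency matrices and has three stages.
\begin{enumerate}
\item \emph{Find $\gamma=\MDS(d)$.} One scan of $a$ counts, for all $k$, the entries
that are at least $k$. With these counts, Eq.~\eqref{eq:diff} lets us
test~\eqref{eq:cond} in $O(n)$ time. A superset of a dominating set is dominating,
so binary search finds the least feasible $\gamma$ in $O(n\log n)$ time.

\item \emph{Build $H$ as in Lemma~\ref{lem:partial}.} The sequence $x$ has $n-1$
entries and is realized in $O(n^2)$ time. Demands never increase, so one pass over
the pairs of $S$ completes Step~2. Steps~1 and~3 also take $O(n^2)$ time.

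\item \emph{Build any realization $G$ of $d$, and apply Lemma~\ref{lem:complete}
until $D$ dominates it.} The first realization costs $O(n^2)$. For each vertex we
maintain its number of neighbors in $D$. Then $s$, $z$, $u$ and each edge of the
walk are found in $O(n)$ time apiece. A walk with $\beta$ blue edges has at most
$2\beta+1$ edges, so the round costs $O(\beta n)$ and gains at least $\beta$ shared
edges. There can be at most $m$ shared edges, so all rounds together cost $O(nm)$.
\end{enumerate}
The degrees are positive, so $n\le2m$, and we have proved the following.

\begin{theorem}\label{thm:alg}
Given a graphic sequence $d$ of positive integers, one can compute $\MDS(d)$ in
$O(n\log n)$ time. A realization of $d$ together with a dominating set of size
$\MDS(d)$ can be computed in $O(nm)$ time, and hence in $O(n^3)$ time.
\end{theorem}

\section{Realization with Maximum Matching}
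\label{sec:MM}

The matching theorem \cite[Theorem 4.10]{BKPR25} also follows by comparing a
realization with a graph of smaller degrees. For an integer $0\le\nu\le n/2$, let
$d^\nu$ be obtained from $d$ by subtracting $1$ from each of the first $2\nu$
entries. The two lemmas below show that $\MM(d)\ge\nu$ exactly when $d^\nu$ is
graphic. This criterion is a known consequence of Kundu's theorem~\cite{Kundu73}
(see~\cite{EKMT,BKPR26a}, and~\cite{KW73} for an algorithmic proof of Kundu's
theorem). The second lemma follows Lov\'asz's argument for perfect
matchings~\cite{Lovasz74}.

\begin{lemma}\label{lem:MM1}
If a realization of $d$ has a matching of size $\nu$, then $d^\nu$ is graphic.
\end{lemma}

\begin{proof}
Deleting the matching lowers the degrees by one on a set $U$ of $2\nu$ vertices. If
$U\ne[1,2\nu]$, take $i<j$ with $i\notin U$ and $j\in U$. Since $\deg(i)>\deg(j)$,
some neighbor $u\ne j$ of $i$ is not adjacent to $j$. Replacing $iu$ by $ju$
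replaces $j$ by $i$ in $U$. Repeat until $U=[1,2\nu]$.
\end{proof}

\begin{lemma}\label{lem:MM2}
If $d$ and $d^\nu$ are graphic, then a realization of $d$ with a matching of size
$\nu$ can be computed in $O(nm)$ time.
\end{lemma}

\begin{proof}
Let $G$ realize $d$ and let $H$ realize $d^\nu$. Color edges as in
Lemma~\ref{lem:complete}. At each vertex, the red degree exceeds the blue degree by
$0$ or $1$. If there are no blue edges, the red edges form the required matching.

Otherwise, among the vertices with a blue edge, let $v$ have the largest red
degree. Take a blue edge $vz$ and a red edge $zw$. The red degree of $w$ is at most
that of $v$, since $w$ either has a blue edge or has red degree $1$. Now $z$ is a
red neighbor of $w$ but not of $v$. So $v$ has a red neighbor $y\ne w$ such that
$yw$ is not red, and $v,z,w,y$ are distinct. If $yw\notin E(G)$, replace $vy,zw$ by
$vz,yw$ in $G$. Otherwise $yw$ lies in both graphs, and we replace $vz,yw$ by
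$vy,zw$ in $H$. Either move preserves all degrees and reduces the number of blue
edges. There are at most $m$ moves, and each takes $O(n)$ time if the red and blue
degrees are maintained.
\end{proof}

After bucket sorting, each $d^\nu$ can be tested in $O(n)$ time by
Theorem~\ref{thm:EG} and Eq.~\eqref{eq:diff}. Applying Lemma~\ref{lem:MM2} to the
largest $\nu$ that passes the test gives the final result.

\begin{theorem}
Given a graphic sequence $d$ of positive integers, a realization of $d$ together
with a matching of size $\MM(d)$ can be computed in $O(nm)$ time, and hence in
$O(n^3)$ time.
\end{theorem}

\end{document}
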